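\documentclass[preprint,12pt]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\title{Fluctuation and Dissipation at All Frequencies and Times from a Deformed String/Gauge Duality Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Brownian motion of a string endpoint without the low frequency approximation, in the AdS$_5$ black hole deformed by $\exp(k/r^2)$ and in general static black branes with a regular horizon. The remainders of the hydrodynamic expansion are shown to obey exact sum rules. From them we construct a sequence of stable, local Langevin equations that satisfy the fluctuation-dissipation theorem. Their mean square displacements converge to the exact one, uniformly in time and faster than any power of the order. For the ordinary Langevin equation we obtain an explicit error bound, valid from the ballistic to the diffusive regime. In the deformed model at low temperature we find the spectral function in closed form at thermal frequencies, where it acquires a factor $\cosh(\omega/4T)$. We also give the exact zero temperature admittance, which has no friction term for $k\neq0$.
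\end{abstract}

\maketitle

\section{Introduction}

A heavy particle in a thermal bath is slowed down by the medium and is also kicked by it at random. The simplest model of both effects is the Langevin equation
\begin{equation}\label{langevin}
M\ddot x+\gamma\dot x=\mathcal F(t)+F(t),
\end{equation}
with mass $M$, friction $\gamma$, random force $\mathcal F$ and external force $F$. The fluctuation-dissipation theorem (FDT) \cite{Kubo} fixes the symmetrized spectrum of $\mathcal F$ to be $\gamma\omega\coth(\omega/2T)$. Since a real bath has memory, Eq.~\eqref{langevin} is an approximation. One would like to know how large its error is and how to reduce it at will.

In the AdS/CFT correspondence \cite{Maldacena} the particle is the endpoint of a string hanging from a brane into a black hole \cite{deBoer,SonTeaney}. De Boer {\sl et al.} solved the BTZ case exactly \cite{deBoer}, and the FDT is known to hold at all frequencies \cite{deBoer,SonTeaney,Gursoy}. For general metrics, however, the correlators that it relates have been obtained from low frequency expansions, from high frequency WKB expansions, or numerically \cite{Gursoy,KMN1,Giataganas}. More recently, Giombi, Li and Shan studied their singularities in the undeformed black brane \cite{Giombi}. Nakamura and Takeda derived the Schwinger-Keldysh action \cite{NT}, and Takeda obtained a Lindblad equation by truncating its derivative expansion \cite{Takeda}.

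An infrared scale can be introduced through a warp factor $\exp(k/r^2)$ \cite{AZ}. In this model Caldeira, Folco Capossoli, Zarro and Boschi-Filho computed the admittance and checked the FDT at small frequency \cite{Caldeira}, and later included backreaction \cite{Caldeira2}. They obtained the mean square displacement by extrapolating the small frequency modes to all frequencies.

The purpose of this work is to remove that approximation. We obtain the following results.
\begin{enumerate}
\item Exact sum rules for the remainder of the hydrodynamic expansion at every order, Eq.~\eqref{sumrule}.
\item An explicit bound on the error of Eq.~\eqref{langevin} at all times, Eq.~\eqref{Lbound}.
\item A sequence of stable Langevin equations, built from quadratures of the metric, that converges to the exact motion uniformly in time and faster than any power of the order, Eqs.~\eqref{rate} and \eqref{msdconv}. This is our main result. The leading approximation of Refs.~\cite{Caldeira,Caldeira2} is its zeroth member.
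\item Closed forms for the deformed model at low and zero temperature, Eqs.~\eqref{cosh}, \eqref{chineg} and \eqref{chipos}. The last two correct the zero temperature admittance of Ref.~\cite{Caldeira}.
\end{enumerate}
The first three hold for any smooth static diagonal black brane metric with a nondegenerate horizon. Apart from exactly solvable cases, we know of no earlier approximation to holographic Brownian motion with a proven error bound at all times.

Several of our tools come from other fields. Projection on Krylov spaces is a standard way to reduce a passive circuit \cite{PRIMA}, and it has been applied to generalized Langevin equations while preserving the FDT \cite{CLL,MLL}. Fitting a filter from Gram matrices goes back to Refs.~\cite{Jain,MR}. The sum rules are a concrete form of the Lax-Phillips idea of representing a state by the wave that it radiates \cite{LP}. Pad\'e approximants have been used numerically to extend holographic hydrodynamic series \cite{Withers}.

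The plan is the following. Section \ref{setup} constructs the ingoing solution. Section \ref{finiteT} contains the admittance, the sum rules, the error bound and the convergent resummation. Sections \ref{lowT} and \ref{zeroT} treat low and zero temperature, and Section \ref{concl} presents our conclusions.

\section{String/Gauge setup and the ingoing solution}\label{setup}

The metric of Ref.~\cite{Caldeira} is
\begin{equation}\label{metric}
ds^2=e^{k/r^2}\left[-r^2f\,dt^2+r^2d\vec x^{\,2}+\frac{dr^2}{r^2f}\right],\qquad f=1-\frac{r_h^4}{r^4},\qquad T=\frac{r_h}{\pi}.
\end{equation}
A straight string hangs from a brane at $r_b>r_h$. We put $z=1/r$ and use the tortoise coordinate $y=\int_{z_b}^z dz/f$, so that the brane is at $y=0$ and the horizon at $y=\infty$. As in Ref.~\cite{Caldeira}, we work with the quadratic Nambu-Goto action for a transverse fluctuation,
\begin{equation}\label{action}
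S=\frac12\int dt\int_0^\infty dy\,Z(y)\left(\dot X^2-X'^2\right)+\int dt\,F(t)\,x(t),\qquad x(t)=X(t,0).
\end{equation}
Here a prime on a function means $\partial_y$, and
\begin{equation}
Z=\frac{g_{xx}}{2\pi\alpha'}=\frac{e^{kz^2}}{2\pi\alpha'z^2},\qquad
\gamma\equiv Z(\infty)=\frac{\pi T^2}{2\alpha'}\,e^{k/\pi^2T^2}.
\end{equation}
The equation of motion is $(ZX')'=Z\ddot X$, with $F=-ZX'$ at $y=0$.

The action has the form \eqref{action} for any static diagonal black brane. The general results of this section and the next use only that $Z$ is smooth and positive, that $\gamma>0$, and that
\begin{equation}\label{hyp}
|\partial_y^mZ|\le C_m e^{-\nu y},\qquad m\ge1,
\end{equation}
for some $\nu>0$. At a smooth nondegenerate horizon this holds with $\nu=4\pi T$. In these two sections, constants $C$ may depend on the background but not on frequency, time or order of approximation.

Let $s=-i\omega$, and write the velocity and the force along the string as
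\begin{equation}
\dot X=e^{s(t-y)}u(y),\qquad -ZX'=e^{s(t-y)}q(y).
\end{equation}
The equation of motion and the ingoing condition become
\begin{equation}\label{system}
u'=\frac{s\,w}{Z},\qquad q'=-s\,w,\qquad w\equiv Zu-q,\qquad u(\infty)=1,\quad q(\infty)=\gamma .
\end{equation}
With $a_\pm=(Zu\pm q)/2\sqrt Z$ and $\rho=Z'/2Z$, one has $a_+'=\rho a_-$ and $a_-'=\rho a_++2sa_-$. The ingoing solution is defined by
\begin{equation}\label{volterra}
a_+(y)=\sqrt\gamma-\int_y^\infty\rho\,a_-\,d\tilde y,\qquad
a_-(y)=-\int_y^\infty e^{-2s(\tilde y-y)}\rho\,a_+\,d\tilde y .
\end{equation}
Eliminating $a_-$ gives a Volterra equation for $a_+$. For $\re s\ge-\nu/4$ its kernel is bounded by the integrable function $Ce^{-\nu\tilde y/2}$, so the iteration converges uniformly. Hence $u$ and $q$ are analytic and bounded in this half-plane, they are real for real $s$, and $|w|\le Ce^{-\nu y}$.

We also need the behavior at large $s$. Define $\alpha_0=\sqrt\gamma$, $\beta_0=0$ and
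\begin{equation}
2\beta_{j+1}=\beta_j'-\rho\alpha_j,\qquad \alpha_{j+1}=-\int_y^\infty\rho\,\beta_{j+1}\,d\tilde y .
\end{equation}
By Eq.~\eqref{hyp}, each $\beta_j$ and its derivatives are $O(e^{-\nu y})$. The sums $\sum_{j\le m}\alpha_js^{-j}$ and $\sum_{j\le m}\beta_js^{-j}$ solve the equations for $a_\pm$ up to a source $2\beta_{m+1}s^{-m}$. By the same Volterra estimate they differ from $a_\pm$ by $O(|s|^{-m})$. Thus $q(0)$ has a complete asymptotic expansion in $1/s$, uniformly in the half-plane.

For two frequencies $s$ and $\tilde s$, Eq.~\eqref{system} gives $(u\tilde q+\tilde uq)'=-(s+\tilde s)w\tilde w/Z$. Therefore
\begin{equation}\label{wronskian}
(u\tilde q+\tilde uq)\big|_{y=0}=2\gamma+(s+\tilde s)\int_0^\infty\frac{w\tilde w}{Z}\,dy .
\end{equation}
The choice $\tilde s=\bar s$ shows that $|u(0)q(0)|\ge\gamma$ for $\re s\ge0$, so $|q(0)|$ is bounded below there. By Cauchy's estimate $\partial_sq(0)$ is bounded near the imaginary axis, and a lower bound persists on $\re s\ge-\delta$ for some $\delta>0$. We conclude that
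\begin{equation}
\mu(s)\equiv\frac{u(0)}{q(0)},\qquad g(s)\equiv\frac{\gamma}{q(0)}
\end{equation}
are analytic and bounded on $\re s\ge-\delta$, and that $g$ has a uniform asymptotic expansion in $1/s$ there.

\section{Fluctuation and dissipation at $T\neq0$}\label{finiteT}

\subsection{The linear response function}

The admittance is $\chi(\omega)=x/F=\mu(s)/s$. For real $\omega$, Eq.~\eqref{wronskian} with $\tilde s=-s$ gives
\begin{equation}\label{flux}
\gamma\omega\,\im\chi=\gamma\,\re\mu=|g|^2 .
\end{equation}

To generate the hydrodynamic expansion, set $w_0=Z-\gamma$ and define
\begin{equation}\label{K}
\lambda(\phi)=\frac1\gamma\int_0^\infty\phi\,dy,\qquad
(K\phi)(y)=\lambda(\phi)\,w_0(y)+\int_y^\infty\left[1+\frac{Z(y)}{Z(\tilde y)}\right]\phi(\tilde y)\,d\tilde y .
\end{equation}
The operator $K$ is bounded in the norm $\sup_y e^{\nu y}|\phi|$. Let $\kappa$ be its operator norm. Integrating Eq.~\eqref{system} gives
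\begin{equation}\label{integrated}
u=1-s\int_y^\infty\frac wZ\,d\tilde y,\qquad q=\gamma+s\int_y^\infty w\,d\tilde y .
\end{equation}
It follows that $1/g=1+s\lambda(w)$ and $(1+sK)(gw)=w_0$. So, for small $|s|$,
\begin{equation}\label{series}
gw=\sum_{j\ge0}(-s)^jw_j,\qquad g=1+\sum_{j\ge0}c_j(-s)^{j+1},\qquad w_j\equiv K^jw_0,\quad c_j\equiv\lambda(w_j).
\end{equation}

At first order Eq.~\eqref{integrated} gives $1/\mu=\gamma+Ms+O(s^2)$, where
\begin{equation}\label{M}
M=\int_0^\infty\left(Z-\frac{\gamma^2}{Z}\right)dy,\qquad
\tau\equiv\frac M\gamma=c_0+\ell,\qquad \ell\equiv\int_0^\infty\left(1-\frac\gamma Z\right)dy .
\end{equation}
The diffusion constant is $D=T/\gamma$, in agreement with Ref.~\cite{Caldeira}. The inertial mass of that reference contains an undetermined integration constant. For the metric \eqref{metric}, Eq.~\eqref{M} gives instead
\begin{equation}\label{Mk}
M=\frac1{2\pi\alpha'}\int_{r_h}^{r_b}\frac{r^4e^{k/r^2}-r_h^4\,e^{2k/r_h^2-k/r^2}}{r^4-r_h^4}\,dr ,
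\end{equation}
which reduces to the familiar $(r_b-r_h)/2\pi\alpha'$ at $k=0$.

\subsection{Thermal two-point function and the fluctuation-dissipation theorem}

We recall the standard quantization \cite{deBoer} in our notation. The modes that obey the Neumann condition at the brane are
\begin{equation}
\varphi_\omega=e^{-i\omega y}\bar u+\frac{\bar q(0)}{q(0)}\,e^{i\omega y}u,\qquad
\int_0^\infty Z\varphi_\omega\bar\varphi_{\tilde\omega}\,dy=2\pi\gamma\,\delta(\omega-\tilde\omega).
\end{equation}
Equation \eqref{wronskian} gives $\varphi_\omega(0)=2g$, so
\begin{equation}\label{x}
x(t)=\int_0^\infty\frac{d\omega}{\sqrt{\pi\gamma\omega}}\left[g(-i\omega)\,a_\omega e^{-i\omega t}+\mathrm{h.c.}\right].
\end{equation}
In the thermal state the symmetrized spectrum of $x$ is $\coth(\omega/2T)|g|^2/\gamma\omega$. By Eq.~\eqref{flux} this equals $\coth(\omega/2T)\,\im\chi$, which is the FDT.

Equation \eqref{x} can be written as $\gamma\dot x=g(\partial_t)\mathcal F$, where $\mathcal F$ has precisely the noise spectrum of Eq.~\eqref{langevin}. The normal ordered mean square displacement, called $s^2_{\rm reg}$ in Ref.~\cite{Caldeira}, is
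\begin{equation}\label{msd}
\Delta^2(t)\equiv\langle:\![x(t)-x(0)]^2\!:\rangle=\frac{8D}{\pi}\int_0^\infty\theta(\omega)\,|g|^2\,\frac{\sin^2(\omega t/2)}{\omega^2}\,d\omega,\qquad
\theta=\frac{\omega/T}{e^{\omega/T}-1}.
\end{equation}
We will use the elementary facts
\begin{equation}\label{theta}
0<\theta\le1,\qquad \omega^2\theta\le2T^2,\qquad \int_0^\infty\theta\,d\omega=\frac{\pi^2T}{6}.
\end{equation}

Replacing $g$ by $1$ gives $\Delta_0^2=(2/\pi\gamma)\log[\sinh(\pi Tt)/\pi Tt]$, the expression found in Ref.~\cite{Caldeira2}. Replacing $g$ by $1/(1+\tau s)$ gives the prediction $\Delta_L^2$ of Eq.~\eqref{langevin}. To justify any such replacement one needs to control $g$ on the whole frequency axis.

\subsection{Sum rules for the hydrodynamic remainders}

Define the remainders of the series \eqref{series} by
\begin{equation}
R_j(s)=\frac{g(s)-1-\sum_{i<j}c_i(-s)^{i+1}}{(-s)^{j+1}},\qquad j\ge0,
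\end{equation}
and introduce the inner product
\begin{equation}
\langle\phi,\psi\rangle=\frac1{2\gamma}\int_0^\infty\frac{\bar\phi\,\psi}{Z}\,dy .
\end{equation}
For real $s,\tilde s>0$, with $\tilde g=g(\tilde s)$ and $\tilde\mu=\mu(\tilde s)$, Eq.~\eqref{wronskian} reads
\begin{equation}\label{kernel}
\langle gw,\tilde g\tilde w\rangle=\frac{\frac\gamma2(\mu+\tilde\mu)-g\tilde g}{s+\tilde s}.
\end{equation}

We now obtain the same expression from a frequency integral. For $\sigma=-i\omega$ let $\Psi_s(\sigma)=[g(s)-g(\sigma)]/(\sigma-s)$. Using Eq.~\eqref{flux},
\begin{equation}\label{product}
\overline{\Psi_s}\,\Psi_{\tilde s}=\frac{g\tilde g-g\,g(\sigma)-\tilde g\,g(-\sigma)+\frac\gamma2[\mu(\sigma)+\mu(-\sigma)]}{(s+\sigma)(\tilde s-\sigma)} .
\end{equation}
If $h$ is bounded and analytic in the right half-plane, closing the contour gives
\begin{equation}
\int_{-\infty}^\infty\frac{d\omega}{2\pi}\frac{h(\sigma)}{(s+\sigma)(\tilde s-\sigma)}=\frac{h(\tilde s)}{s+\tilde s},\qquad
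\int_{-\infty}^\infty\frac{d\omega}{2\pi}\frac{h(-\sigma)}{(s+\sigma)(\tilde s-\sigma)}=\frac{h(s)}{s+\tilde s}.
\end{equation}
So the integral of \eqref{product} with measure $d\omega/2\pi$ equals \eqref{kernel}.

For $|s|<\delta/2$ the function $\Psi_s(\sigma)$ is analytic in $s$ and bounded by $C/(1+|\omega|)$. Its Taylor series $\sum_j(-s)^jR_j(\sigma)$ therefore converges in $L^2(d\omega)$. Comparing powers of $s$ and $\tilde s$ with Eq.~\eqref{series}, we obtain for all $i,j\ge0$
\begin{equation}\label{sumrule}
\boxed{\;\int_{-\infty}^\infty\frac{d\omega}{2\pi}\,\overline{R_i(-i\omega)}\,R_j(-i\omega)=\frac1{2\gamma}\int_0^\infty\frac{w_iw_j}{Z}\,dy\equiv G_{ij}.\;}
\end{equation}
The left side involves the exact response at all frequencies. The right side needs only finitely many integrations of the metric.

We will use the sum rules in the following form. Let $Q=\sum_{j=0}^nb_js^j$ be a real polynomial, and let $P$ be the Taylor polynomial of degree $n$ of $Qg$. Then, with $N=\sum_j(-1)^jb_jR_{n-j}$,
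\begin{equation}\label{remainder}
Qg-P=(-s)^{n+1}N,\qquad
\frac1\pi\int_0^\infty|N|^2d\omega=\Big\|\sum_{j=0}^n(-1)^jb_jw_{n-j}\Big\|^2 .
\end{equation}

\subsection{The mean square displacement}

Take $n=1$ and $Q=1+\tau s$. Equations \eqref{K}, \eqref{M} and \eqref{remainder} give
\begin{equation}
g=\frac{1+\ell s+s^2N}{1+\tau s},\qquad \frac1\pi\int_0^\infty|N|^2d\omega=\|\psi\|^2\equiv\eta,
\end{equation}
where
\begin{equation}\label{psi}
\psi=w_1-\tau w_0=\int_y^\infty\left(Z-\frac{\gamma^2}{Z}\right)d\tilde y-(Z-\gamma)\int_0^y\left(1-\frac\gamma Z\right)d\tilde y .
\end{equation}
For real $\omega$ one has $|1+\ell s+s^2N|^2=1+\omega^2(|\ell+sN|^2-2\,\re N)$. Hence
\begin{equation}
\Delta^2-\Delta_L^2=\frac{8D}{\pi}\int_0^\infty\theta\,\frac{\sin^2(\omega t/2)}{1+\tau^2\omega^2}\left(|\ell+sN|^2-2\,\re N\right)d\omega .
\end{equation}
Since $\sin^2(\omega t/2)\le\min(1,\omega^2t^2/4)$, the fraction is at most $t^2/(t^2+4\tau^2)$. The last factor is bounded in modulus by $2\ell^2+2\omega^2|N|^2+2|N|$. We integrate these three terms using Eq.~\eqref{theta}, with the Cauchy-Schwarz inequality for the third. The result, valid at all times and for all values of the parameters, is
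\begin{equation}\label{Lbound}
\boxed{\;|\Delta^2(t)-\Delta_L^2(t)|\le\frac{8D\,t_*\,t^2}{t^2+4\tau^2},\qquad
t_*=\frac\pi3\,\ell^2T+4\eta T^2+\frac32\sqrt{\eta T}.\;}
\end{equation}

To obtain a relative error, suppose that $\tau T\ge1$. In the integral for $\Delta_L^2$ keep only the range $\omega\le2/\sqrt{t^2+4\tau^2}$. There $\theta\ge1/(e-1)$, $1+\tau^2\omega^2\le2$ and $\sin(\omega t/2)\ge(\omega t/2)\sin1$. This gives $\Delta_L^2\ge Dt^2/(4\sqrt{t^2+4\tau^2})$, and therefore
\begin{equation}\label{relative}
\left|\frac{\Delta^2(t)}{\Delta_L^2(t)}-1\right|\le\frac{32\,t_*}{\sqrt{t^2+4\tau^2}}\le\frac{16\,t_*}{\tau}\qquad\text{for all }t>0 .
\end{equation}

Now consider a heavy particle in the metric \eqref{metric}, that is, $r_b\to\infty$ at fixed $T$ and fixed $k$ of either sign. One has $|Z-\gamma|\le Cf/z^2$ and $|1-\gamma/Z|\le Cf$, with $C$ independent of $r_b$. Then Eq.~\eqref{psi} gives $|\psi|\le Cf/z$, so $\ell$, $\eta$ and $t_*$ stay bounded. On the other hand $M=r_b/2\pi\alpha'+O(1)$ by Eq.~\eqref{Mk}. The relative error of the Langevin equation is thus $O(r_h/r_b)$, uniformly in time.

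In particular, since $1-\theta\le\min(1,\omega/2T)$, the ballistic and diffusive regimes are
\begin{equation}
\lim_{t\to0}\frac{\Delta^2}{t^2}=\frac TM\left[1+O\!\left(\frac{r_h}{r_b}\log\frac{r_b}{r_h}\right)\right],\qquad
\lim_{t\to\infty}\frac{\Delta^2}{t}=2D .
\end{equation}
The first relation is equipartition. The ballistic coefficient of Ref.~\cite{Caldeira} is of order $DT$ and does not depend on $r_b$, so for a heavy particle it is too large by a factor of order $\tau T$.

In the AdS limit $k=0$ the constants are easily evaluated. In units $r_h=2\pi\alpha'=1$ one has $0\le\ell\le\pi/4$ and
\begin{equation}
\psi=(r-1)\left[1-(r+1)(\arctan r_b-\arctan r)\right].
\end{equation}
Hence $|\psi|\le r-1$ and $\eta\le\frac12\int_1^\infty(r-1)^2dr/(r^4-1)=\frac14\log2$. This gives $t_*<0.63/r_h$, and the right side of \eqref{relative} is below $11\,r_h/(r_b-r_h)$.

The order $1/\tau$ in Eq.~\eqref{relative} cannot be improved in general. For BTZ, where $Z\propto r^2$, $dy=-dr/(r^2-r_h^2)$ and $T=r_h/2\pi$, one finds $Kw_0=(r_b/r_h^2)w_0$. Then $g=(1+s/r_h)/(1+sr_b/r_h^2)$, which corresponds to the exact solution of Ref.~\cite{deBoer}. Inserting this in Eq.~\eqref{msd}, the relative error at $t\to0$ is asymptotically $r_h/6r_b$.

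\subsection{Convergent Langevin equations of arbitrary order}

We now choose $Q$ so as to minimize the remainder in Eq.~\eqref{remainder}. Set $b_0=1$ and solve
\begin{equation}\label{normal}
\sum_{j=0}^n(-1)^jb_j\,G_{i,n-j}=0,\qquad i=0,\dots,n-1 .
\end{equation}
Call the resulting polynomials $Q_n$ and $P_n$, and let $\eta_n\le\|w_n\|^2$ be the minimum. If $\eta_n=0$ at some order, then $g=P_n/Q_n$ exactly and the construction stops, as happens for BTZ at $n=1$. Otherwise the $w_j$ are linearly independent and \eqref{normal} has a unique solution.

The approximation of order $n$ is
\begin{equation}\label{gn}
g_n=\frac{P_n}{Q_n},\qquad\text{that is,}\qquad \gamma\,Q_n(\partial_t)\,\dot x=P_n(\partial_t)\,\mathcal F,
\end{equation}
with any common factor cancelled. We measure its error by
\begin{equation}\label{En}
E_n^2\equiv\frac1\pi\int_0^\infty\frac{|g-g_n|^2}{\omega^2}\,d\omega\le\eta_n\,\sup_\omega\frac{\omega^{2n}}{|Q_n(-i\omega)|^2}.
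\end{equation}
The inequality follows from Eq.~\eqref{remainder}, and its right side can be computed without solving the wave equation. We now prove that $g_n$ is stable and that $E_n\to0$.

\emph{Stability.} Write $K\phi=ZU-W$, with $U=\lambda(\phi)+\int_y^\infty\phi/Z$ and $W=\int_0^y\phi$. Then $(\re\bar UW)'=\re(\bar\phi K\phi)/Z$, and integration gives
\begin{equation}\label{dissip}
2\,\re\langle\phi,K\phi\rangle=|\lambda(\phi)|^2 .
\end{equation}
Let $\Pi$ be the orthogonal projector on the span of $w_0,\dots,w_{n-1}$, and let $K_n$ be $\Pi K$ restricted to this span. Then $K_n$ also obeys \eqref{dissip}, so its eigenvalues have nonnegative real parts.

One has $K_n^jw_0=w_j$ for $j<n$, and $K_n^nw_0=\Pi w_n$. The Cayley-Hamilton theorem then shows that the coefficients of $\det(1+sK_n)$ solve \eqref{normal}, so $Q_n=\det(1+sK_n)$. The function $1-s\lambda\big((1+sK_n)^{-1}w_0\big)$ agrees with $g$ through order $s^n$. Its product with $Q_n$ is a polynomial of degree at most $n$, so this function is $g_n$. In terms of $\zeta=1/s$, for $\re\zeta>0$,
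\begin{equation}
1-g_n=\lambda\big((\zeta+K_n)^{-1}w_0\big)=\int_0^\infty e^{-\zeta p}B_n(p)\,dp,\qquad B_n(p)=\lambda\big(e^{-pK_n}w_0\big).
\end{equation}
By Eq.~\eqref{dissip}, $\partial_p\|e^{-pK_n}w_0\|^2=-B_n^2$. Writing $\|\cdot\|_2$ for the norm of $L^2(0,\infty)$, we get
\begin{equation}\label{normBn}
\|B_n\|_2^2\le\|w_0\|^2=G_{00}.
\end{equation}
The function $B_n$ is a finite sum of polynomials times exponentials. Being square integrable, it decays exponentially. Hence $g_n$ is bounded for $\re s\ge0$ and all its poles have $\re s<0$. Equation \eqref{gn} is stable at every order.

\emph{Convergence.} The exact function $1-g(1/\zeta)$ is analytic for $\re\zeta>0$ and bounded by $C/(1+|\zeta|)$. By the Paley-Wiener theorem it is the Laplace transform of a real function $B\in L^2(0,\infty)$. On the imaginary axis $|d\zeta|=d\omega/\omega^2$. Plancherel's theorem and the sum rule with $i=j=0$ therefore give
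\begin{equation}\label{normB}
\|B\|_2^2=G_{00},\qquad \|B-B_n\|_2=E_n .
\end{equation}

First we show that $B_n$ is exponentially close to $B$ on a long interval. By Eq.~\eqref{remainder}, the Laplace transform of $B_n-B$ is
\begin{equation}
g-g_n=(-1)^{n+1}\frac{sN(s)}{\det(\zeta+K_n)} .
\end{equation}
As a function of $\zeta$, the numerator $sN$ is bounded and $O(1/|\zeta|)$ in the right half-plane. It is thus the Laplace transform of an $L^2$ function, whose squared norm is $\eta_n\le C\kappa^{2n}$. On the line $\re\zeta=e\kappa$ the denominator has modulus at least $(e\kappa)^n$. Plancherel's theorem on this line gives $\|e^{-e\kappa p}(B-B_n)\|_2\le Ce^{-n}$. Consequently
\begin{equation}\label{close}
\int_0^{p_n}(B-B_n)^2\,dp\le Ce^{-n},\qquad p_n=\frac{n}{2e\kappa}.
\end{equation}

Next we bound the tail of $B$. The expansion of $g$ in $1/s$ is uniform on $\re s\ge-\delta$. By Cauchy's estimate on circles of radius $\delta/2$, it may be differentiated any number of times along the imaginary axis. So $1-g(1/\zeta)$ is smooth on the imaginary $\zeta$ axis, including $\zeta=0$. It is also analytic and zero at $\zeta=\infty$, so all its derivatives are square integrable. This means that $\|p^mB\|_2<\infty$ for every $m$.

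Finally, Eqs.~\eqref{normBn} and \eqref{normB} give $\|B_n\|_2\le\|B\|_2$. Splitting the integral at $p_n$ and using \eqref{close},
\begin{equation}
E_n^2\le2\int_0^\infty B\,(B-B_n)\,dp\le Ce^{-n/2}+4\,p_n^{-m}\,\|B\|_2\,\|p^mB\|_2 .
\end{equation}
Since $m$ is arbitrary, we arrive at
\begin{equation}\label{rate}
\boxed{\;E_n\le C_m\,n^{-m}\quad\text{for every }m.\;}
\end{equation}

\emph{Observables.} Let $\Delta_n$ be given by Eq.~\eqref{msd} with $g_n$ in place of $g$. That equation expresses $\Delta$ as a weighted $L^2$ norm of $g$. The triangle inequality and Eq.~\eqref{theta} then give
\begin{equation}\label{msdconv}
\boxed{\;|\Delta(t)-\Delta_n(t)|\le\sqrt{8D}\;E_n\,\min(1,Tt)\quad\text{for all }t\ge0.\;}
\end{equation}
Because $q(0)$ is bounded, $|g|$ is bounded below, and so is $\Delta/\Delta_0$. The explicit form of $\Delta_0$ shows that $\Delta_0/\min(1,Tt)$ is bounded below too. Hence the relative error is also $O(E_n)$, uniformly in $t$.

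For the admittance, Eq.~\eqref{flux} and the Poisson formula give
\begin{equation}
\chi=\frac{2}{\pi\gamma}\int_0^\infty\frac{|g(-i\tilde\omega)|^2}{\tilde\omega^2+s^2}\,d\tilde\omega,\qquad \re s>0 .
\end{equation}
Define $\chi_n$ by the same formula with $g_n$. It is a causal rational function with $\gamma\omega\,\im\chi_n=|g_n|^2$, so each order satisfies the FDT exactly. By the Cauchy-Schwarz inequality, $\chi-\chi_n=O(E_n)$ on compact subsets of $\im\omega>0$. On the real axis the spectral functions converge in the mean square sense of Eq.~\eqref{En}.

The series \eqref{series} converges only up to the nearest quasinormal frequency. The approximants \eqref{gn} have no such restriction, and we did not assume a heavy particle, a small $k$ or a high temperature.

\section{Low Temperature Scenario}\label{lowT}

We return to the metric \eqref{metric} with fixed $k\ne0$ and $r_b$. We let $T\to0$ with $\omega$ real and $\omega/T$ bounded. In this section the constants $C$ do not depend on $T$.

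The system \eqref{system} is invariant under $(Z,u,q)\to(\gamma^2/Z,\,q/\gamma,\,\gamma u)$. This allows us to treat both signs of $k$ together. Let $(Y,\hat u,\hat q)$ be $(Z,u,q)$ for $k<0$, and its image for $k>0$. In both cases
\begin{equation}
Y=\gamma\,e^{|k|(z_h^2-z^2)}(z/z_h)^{2\,\mathrm{sgn}\,k}.
\end{equation}
Put $\xi=|k|z_h^2f/2$, and divide the string into two regions at a fixed large value $\xi=\xi_1$. A subscript $1$ on a field or coordinate denotes its value at this point. We take $T\to0$ first and $\xi_1\to\infty$ afterwards.

Region {\bf A} is $\xi\le\xi_1$. One has
\begin{equation}
\frac{d\xi}{dy}=-4\pi T\,\frac{z^3}{z_h^3}\,\xi,\qquad
\frac{d\log Y}{d\xi}=\frac{z_h^2}{z^2}\left(1-\frac1{kz^2}\right),\qquad \frac{z^4}{z_h^4}=1-\frac{2\xi}{|k|z_h^2}.
\end{equation}
Written in the variable $\xi$, the kernels of Eq.~\eqref{volterra} therefore converge uniformly to those of the profile $Y=\gamma e^\xi$ with $\xi\propto e^{-4\pi Ty}$. The solutions $a_\pm/\sqrt\gamma$ converge with them. With $\epsilon=s/4\pi T$, the limiting equation is
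\begin{equation}
\xi\,\partial_\xi^2\hat u+(1+2\epsilon+\xi)\,\partial_\xi\hat u+\epsilon\,\hat u=0 .
\end{equation}
In terms of Kummer's function $\Phi={}_1F_1$ we get
\begin{equation}
\hat u\to\Phi(\epsilon,1+2\epsilon,-\xi),\qquad \hat q/Y\to\Phi(1+\epsilon,1+2\epsilon,-\xi).
\end{equation}
At large $\xi$ one has $\Phi(a,b,-\xi)=\xi^{-a}[\Gamma(b)/\Gamma(b-a)+O(1/\xi)]$ \cite{AS}. Since $\epsilon$ is imaginary, it follows that $|\hat q_1|\le CY_1$ for small $T$, and that
\begin{equation}\label{inner}
\lim_{T\to0}|\hat u_1|^2=\left|\frac{\Gamma(1+2\epsilon)}{\Gamma(1+\epsilon)}\right|^2+O(1/\xi_1)=\frac1{\cosh(\omega/4T)}+O(1/\xi_1).
\end{equation}

Region {\bf B} is $0\le y\le y_1$. The fields $(V,J)=e^{-s(y-y_1)}(\hat u,\hat q)$ obey
\begin{equation}\label{VJ}
V'=-sJ/Y,\qquad J'=-sYV .
\end{equation}
Integrating twice from $y_1$ gives $\sup|V-V_1|\le CI_a+CI_b\sup|V|$, where
\begin{equation}
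I_a=T\,Y_1\int_0^{y_1}\frac{dy}{Y},\qquad I_b=T^2\int_0^{y_1}\frac{dy}{Y(y)}\int_y^{y_1}Y\,d\tilde y .
\end{equation}
For $z_b\le z\le z+d\le z_1$ we have
\begin{equation}
\frac{Y(z+d)}{Y(z)}\le Ce^{-|k|(z+d)d},\qquad \frac{f(z)}{f(z+d)}\le1+\frac{2|k|z_hd}{\xi_1}.
\end{equation}
The first inequality holds because $(1+d/z_b)^2e^{-|k|z_bd}$ is bounded. The second follows from $|df/dz|\le4/z_h$ and $f\ge f_1=2\xi_1/|k|z_h^2$. They imply
\begin{equation}
I_a\le\frac{CT}{z_1f_1}\le\frac C{\xi_1},\qquad
I_b\le CT^2\int_{z_b}^{z_1}\frac{dz}{f^2}\left(\frac1z+\frac{2z_h}{\xi_1z^2}\right)\le CT+\frac C{\xi_1}.
\end{equation}
The last two terms come from $z<z_h/2$ and $z>z_h/2$, respectively. Thus $V=V_1+O(1/\xi_1)+O(T)$ throughout region {\bf B}.

For $k>0$ we have $|g|=1/|V(0)|$, so Eq.~\eqref{inner} gives $|g|^2\to\cosh(\omega/4T)$.

For $k<0$ we have $|g|=\gamma/|J(0)|$, with $J(0)=J_1+s\int_0^{y_1}ZV\,dy$. The contribution of $z>z_h/2$ to $\int_0^{y_1}Z\,dy$ is exponentially small, so
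\begin{equation}
\int_0^{y_1}Z\,dy\to m_0\equiv\frac1{2\pi\alpha'}\int_0^{r_b}e^{-|k|/r^2}dr .
\end{equation}
At fixed $\xi_1$, Eq.~\eqref{volterra} gives $w=O(\gamma\xi)$ in region {\bf A}. Then Eq.~\eqref{integrated} gives $J_1=V_1[\gamma+O(\gamma|s|/T)]$, where $\gamma/T\to0$. Hence $J(0)/V_1=\gamma+sm_0+s\,[O(1/\xi_1)+o(1)]$. The last term is a small relative correction, because $|\gamma+sm_0|\ge|s|m_0$.

Letting $\xi_1\to\infty$ and using Eq.~\eqref{flux}, we find
\begin{equation}\label{cosh}
\boxed{\;\im\chi(\omega)=[1+o(1)]\,\frac{\cosh(\omega/4T)}{\gamma\,\omega}\times
\begin{cases}1,&k>0,\\[2pt] \left(1+m_0^2\omega^2/\gamma^2\right)^{-1},&k<0,\end{cases}\;}
\end{equation}
as $T\to0$, uniformly for bounded $\omega/T$. For $\omega\to0$ this reproduces the result $1/\gamma\omega$ of Ref.~\cite{Caldeira}. The factor $\cosh(\omega/4T)$ contains all orders in $\omega/T$, and it depends neither on $k$ nor on the position of the brane.

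\section{Zero Temperature Scenario}\label{zeroT}

At $T=0$ there is no horizon, so we first determine which infrared condition is inherited from the black hole. Fix $s$ with $\re s>0$. The fields $(V,J)\propto e^{-sy}(u,q)$ obey Eq.~\eqref{VJ} with $Y=Z$, and so
\begin{equation}\label{energy}
\re(\bar VJ)\big|_{y=0}=\re s\int_0^\infty\left(Z|V|^2+\frac{|J|^2}{Z}\right)dy .
\end{equation}
Normalize them by $|V(0)|^2+|J(0)|^2=1$, so that the integral is bounded independently of $T$.

As $T\to0$, the function $Z(y)$ converges uniformly on compact sets. Every sequence of normalized solutions then has a subsequence that converges to a nonzero solution at $T=0$. By Fatou's lemma the integral in \eqref{energy} is finite for this limit. Such a finite energy solution is unique up to a factor, because the Wronskian $V\tilde J-\tilde VJ$ of two of them is both constant and integrable. It also obeys \eqref{energy}, so $J(0)\ne0$.

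Therefore, for $\im\omega>0$, the admittance tends to $\chi=-h/(Z\partial_zh)|_{z_b}$, where $h$ is the finite energy solution of
\begin{equation}\label{eomzero}
\partial_z^2h+\left(2kz-\frac2z\right)\partial_zh+\omega^2h=0 .
\end{equation}
In the variable $v=|k|z^2$ this reduces to Kummer's equation. Below, $U$ is Tricomi's function \cite{AS}, $a=-\omega^2/4|k|$ and $v_b=|k|/r_b^2$.

\subsection{The case $k<0$}

The finite energy solution is $h=U(a,-\frac12,v)$. Using $\partial_vU(a,b,v)=-aU(a+1,b+1,v)$, we find
\begin{equation}\label{chineg}
\chi(\omega)=-\frac{4\pi\alpha'e^{v_b}}{r_b\,\omega^2}\,\frac{U(a,-\frac12,v_b)}{U(a+1,\frac12,v_b)}=-\frac1{m_0\omega^2}+O(1).
\end{equation}
At low frequency the endpoint is a free particle of mass $m_0$.

\subsection{The case $k>0$}

Now $h=e^{-v}U(a-\frac12,-\frac12,v)$. Using $\partial_v[e^{-v}U(a,b,v)]=-e^{-v}U(a,b+1,v)$, we find
\begin{equation}\label{chipos}
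\chi(\omega)=\frac{\pi\alpha'e^{-v_b}}{k\,r_b}\,\frac{U(a-\frac12,-\frac12,v_b)}{U(a-\frac12,\frac12,v_b)}=2\pi\alpha'\int_{z_b}^\infty z^2e^{-kz^2}dz+O(\omega^2).
\end{equation}
At low frequency the endpoint is elastically pinned.

Both \eqref{chineg} and \eqref{chipos} are meromorphic functions of $\omega^2$, real on the real axis away from their poles. The spectrum is discrete and there is no friction term. Reference \cite{Caldeira} found instead $\chi\approx4\pi i\alpha'/|k|\omega$. The matching used there assumes both $\omega^2\gg|k|$ and $\omega z\ll1$ at $z\sim|k|^{-1/2}$, and these two conditions are incompatible.

For $k>0$ the geometry is confining. Kiritsis, Mazzanti and Nitti pointed out that the physical vacuum configuration is then a string that bends along the confining wall, and that this string does feel friction \cite{KMN2}. Our formulas refer to the straight string studied in Ref.~\cite{Caldeira}.

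\subsection{The case $k=0$}

Here $h=e^{i\omega z}(1-i\omega z)$, which gives the known AdS admittance \cite{Tong,Caldeira}
\begin{equation}\label{chizero}
\chi(\omega)=2\pi\alpha'\left(\frac{i}{r_b^2\,\omega}-\frac1{r_b\,\omega^2}\right).
\end{equation}
The argument based on Eq.~\eqref{energy} applies equally to the limit $k\to0$. So \eqref{chineg} and \eqref{chipos} both tend to \eqref{chizero} for $\im\omega>0$, and the divergence at $k\to0$ reported in Ref.~\cite{Caldeira} is absent.

\section{Conclusions}\label{concl}

We have described the Brownian motion of a string endpoint at all frequencies and times. The sum rules \eqref{sumrule} express the size of each hydrodynamic remainder through integrals of the metric. At first order they give the explicit bound \eqref{Lbound} on the Langevin equation, whose dependence on the mass is optimal in general. At higher orders they give the stable equations \eqref{gn}, which satisfy the FDT and converge uniformly in time, faster than any power of the order.

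For the deformed metric, we extended the low frequency spectral function of Ref.~\cite{Caldeira} to thermal frequencies at low temperature, Eq.~\eqref{cosh}. We also recovered equipartition in the ballistic regime and showed that the zero temperature spectrum is discrete for either sign of $k$.

Our statements concern the quadratic Nambu-Goto action on a fixed background, whether or not this background is the dominant thermodynamic phase. The constants in Eq.~\eqref{rate} depend on $k$, $T$ and $r_b$. On the real frequency axis we proved convergence in the mean square, and we leave pointwise convergence open.

\end{document}
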